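\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
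\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Zer}{Zer}

\title{$R$-matrices, Weyl chambers and category $\mathcal{O}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which pairs of simple modules $V$, $W$ in the category $\cO$ of the Borel subalgebra of an untwisted quantum affine algebra admit an $R$-matrix. The answer depends only on the degrees $\mu$, $\nu$ of their highest $\ell$-weights: there is a non-zero morphism $V\otimes W\to W\otimes V$ if and only if no positive root $\alpha$ satisfies $\pr{\mu}{\alpha}>0>\pr{\nu}{\alpha}$. No genericity assumption is needed. We also prove that $V$ and $W$ generically commute if and only if $\mu$ and $\nu$ lie in a common closed Weyl chamber. This gives the exact range of the braidings found by Hernandez for the category $\cO^-$ and by Pinet for the category $\cO^+$. Finally, we show that generic commutation can fail even over the Cartan-Drinfeld subalgebra.
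\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $q\in\CC^*$, not a root of unity, and an untwisted quantum affine algebra $\U_q(\g)$ with Borel subalgebra $\U_q(\bo)$. Any two simple finite-dimensional $\U_q(\g)$-modules $V$, $W$ have an $R$-matrix. It is an isomorphism
\begin{equation}\label{braid}
V(u)\otimes W\simeq W\otimes V(u)
\end{equation}
which is rational in the spectral parameter $u$, and its leading term at $u=1$ is a non-zero morphism $V\otimes W\to W\otimes V$.

The category $\cO$ of Hernandez and Jimbo \cite{HJ} is a larger monoidal category of $\U_q(\bo)$-modules. It contains the prefundamental representations $L_{i,a}^\pm$, which give rise to Baxter's $Q$-operators \cite{FH}. The universal $R$-matrix does not act on a general tensor product in $\cO$, and (\ref{braid}) can fail. For instance, when $\g=\widehat{sl}_2$, the modules $L_{1,a}^+\otimes L_{1,b}^-$ and $L_{1,b}^-\otimes L_{1,a}^+$ are never isomorphic \cite[Example 5.2]{H2}.

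In \cite{H2}, Hernandez introduced algebraic stable maps and used them to prove (\ref{braid}) for the simple modules of the subcategory $\cO^-$ of \cite{HL}, which is generated by the finite-dimensional modules and the $L_{i,a}^-$. Pinet \cite{P} transported this theorem to the analogous subcategory $\cO^+$. Further $R$-matrices are available for modules whose action extends to $\U_q(\g)$, see \cite[Section 5.1]{H2} and \cite{Z1,N3}, and there are parallel constructions for shifted Yangians \cite{HZ,KLLPW}. To our knowledge, no criterion was known for a general pair of simple modules in $\cO$.

\medskip

We give such a criterion. The highest $\ell$-weight of a simple module in $\cO$ is a tuple $(\Psi_i(z))_{i\in I}$ of rational functions. We call the coweight $\sum_i\deg(\Psi_i)\,\omega_i^\vee$ the \emph{degree} of the module. Finite-dimensional modules have degree $0$, and $L_{i,a}^\pm$ has degree $\pm\omega_i^\vee$.

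\begin{main}
Let $V$, $W$ be simple modules in $\cO$ of degrees $\mu$, $\nu$.
\begin{enumerate}
\item There is a non-zero morphism $V\otimes W\to W\otimes V$ if and only if no positive root $\alpha$ satisfies
$$\pr{\mu}{\alpha}>0>\pr{\nu}{\alpha}.$$
\item The space of morphisms $V(u)\otimes W\to W\otimes V(u)$ has dimension $1$ over $\CC(u)$ if there is no such root, and is zero otherwise.
\item We have $V(u)\otimes W\simeq W\otimes V(u)$ if and only if $\mu$ and $\nu$ lie in a common closed Weyl chamber. If they do not, then $V(a)\otimes W\not\simeq W\otimes V(a)$ for every $a\in\CC^*$.
\end{enumerate}
\end{main}

This is the combination of Theorems \ref{rational}, \ref{special}, \ref{vanish} and \ref{chamber}. The $R$-matrices in (2) satisfy the Yang-Baxter equation.

It follows that the maximal families of generically commuting simple modules are indexed by the Weyl chambers. The categories $\cO^-$ and $\cO^+$ belong to the antidominant and the dominant chamber. When one of the two degrees is antidominant, our $R$-matrices factor through stable maps in the same way as those of \cite{H2}.

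Hernandez also proved that (\ref{braid}) holds over the Cartan-Drinfeld subalgebra as soon as one factor is in $\cO^-$ \cite[Theorem 5.9]{H2}. We show by an example that this hypothesis cannot be dropped.

\medskip

The proof uses Negu\c{t}'s formula for the $q$-characters of simple modules \cite{N1,N2} and Pinet's functor.

For existence, we show that $V(a)\otimes W$ is cyclic and $W\otimes V(a)$ is cocyclic for generic $a$. This is a familiar route to $R$-matrices (see \cite{HZ}). We apply the triangularity argument of \cite{H1} twice, before and after applying Pinet's functor. This places the weight of any obstruction in two cones of roots, and the condition in (1) says that these cones meet only at $0$. To reach special values of $a$, we bound the order of each pole uniformly over the infinitely many weight spaces.

For non-existence, we construct an operator that commutes with all morphisms, is surjective on $V\otimes W$, and is locally nilpotent on the dual of $W\otimes V$. The estimates needed for this come from the Gauss decomposition of the universal $R$-matrix, evaluated on one factor as in \cite{FH,Z1}. The idea of separating the zero and non-zero spectral values of the Drinfeld currents is taken from \cite{N1}.

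\medskip

Section \ref{back} collects the known results that we use. In Section \ref{cons} we construct the $R$-matrices and their specializations. Section \ref{obs} contains the vanishing theorem. In Section \ref{br} we classify the generic braidings, and we discuss stable maps and the Cartan-Drinfeld subalgebra. Section \ref{fd} lists some questions that remain open.

\section{Background on quantum affine algebras}\label{back}

Our conventions are those of \cite[Section 2]{H2}, and $\NN=\{0,1,2,\dots\}$.

\subsection{The algebras}

Let $\alpha_i$ and $\omega_i^\vee$ ($i\in I$) be the simple roots and fundamental coweights of the simple Lie algebra underlying $\g$. Let $\Phi_+$ be its set of positive roots and $Q^+=\sum_i\NN\alpha_i$. We write $\beta>0$ for $\beta\in Q^+\setminus\{0\}$. Set $B_{i,j}=(\alpha_i,\alpha_j)=d_iC_{i,j}$ and $q_i=q^{d_i}$. For a coweight $\mu$, put
$$\Phi_\mu=\{\alpha\in\Phi_+\mid\pr{\mu}{\alpha}>0\}.$$

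The algebra $\U=\U_q(\g)$, taken with trivial central element, has Chevalley generators $e_i,f_i,k_i^{\pm1}$ ($i\in I\sqcup\{0\}$) and coproduct
$$\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\quad \Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i,\quad\Delta(k_i)=k_i\otimes k_i.$$
The Borel subalgebra $\cB=\U_q(\bo)$ is generated by the $e_i,k_i^{\pm1}$, and the opposite one $\cB'$ by the $f_i,k_i^{\pm1}$.

We also use the Drinfeld generators $x_{i,m}^\pm$, $h_{i,r}$, $\phi_{i,m}^\pm$. They satisfy
\begin{equation}\label{quad}
x_{i,m+1}^+x_{j,r}^+-q^{B_{i,j}}x_{i,m}^+x_{j,r+1}^+=q^{B_{i,j}}x_{j,r}^+x_{i,m+1}^+-x_{j,r+1}^+x_{i,m}^+.
\end{equation}
The quantum Cartan matrix is invertible. So for $r>0$ the span of the $h_{j,r}$ ($j\in I$) has a basis $(p_{i,r})_{i\in I}$ such that
\begin{equation}\label{pir}
[p_{i,r},x_{j,m}^\pm]=\pm\delta_{i,j}x_{j,m+r}^\pm.
\end{equation}
The algebra $\U$ is graded by weight and by degree, with $x_{i,m}^\pm$ of weight $\pm\alpha_i$ and degree $m$. Homogeneous components are written $\U_\beta$ and $\U_{\beta,d}$, and similarly for subalgebras.

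Let $\U^\pm$ be generated by the $x_{i,m}^\pm$, and $\U^0$ by the $\phi_{i,m}^\pm$. The Cartan-Drinfeld subalgebra $\cH=\U_q(\mathfrak h)^+$ is generated by the $k_i^{\pm1}$ and the $h_{i,r}$ with $r>0$. Define $\cH'$ in the same way with $r<0$, and set
$$\cP=\cB\cap\U^+,\qquad\cN=\cB\cap\U^-,\qquad\cP'=\cB'\cap\U^-,\qquad\cN'=\cB'\cap\U^+.$$

We need the following facts from PBW theory \cite{B,BCP,D1,D2}; see also \cite[Section 2]{HJ} and \cite[Section 2]{N2}. The algebras $\cP$ and $\cP'$ are generated by the $x_{i,m}^+$ and by the $x_{i,-m}^-$ respectively, where $m\ge0$. Multiplication gives linear isomorphisms
\begin{equation}\label{tri}
\begin{gathered}
\U\simeq\U^+\otimes\U^0\otimes\U^-,\qquad\U^-\simeq\cP'\otimes\cN,\\
\cB\simeq\cN\otimes\cH\otimes\cP\simeq\cP\otimes\cH\otimes\cN,\qquad\cB'\simeq\cN'\otimes\cH'\otimes\cP'.
\end{gathered}
\end{equation}
Let $\cN_+$, $\cN'_+$ be the augmentation ideals of $\cN$, $\cN'$. Then $\cN_+$ lies in degrees $\ge1$, and (\ref{tri}) gives
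\begin{equation}\label{ideal}
\cB_{-\beta}\subset\U\cN_+\quad(\beta>0),\qquad\U^-\cap\U\cN_+=\U^-\cN_+.
\end{equation}

Number the affine roots $\alpha+d\delta$ ($\alpha\in\Phi_+$, $d\ge0$) in Beck's convex order, and let $E_1,E_2,\dots$ be their root vectors. The root vector of $\alpha+d\delta$ lies in $\cP_{\alpha,d}$. The monomials $E^{\bc}=E_1^{c_1}E_2^{c_2}\cdots$ form a basis of $\cP$, and so do the monomials in the reverse order. Compare two exponents at the largest index where they differ. This is a well-ordering compatible with addition, and the Levendorskii-Soibelman relations give
\begin{equation}\label{LS}
E^{\bc}E^{\bc'}\in\CC^*E^{\bc+\bc'}+\sum_{\bb<\bc+\bc'}\CC E^{\bb}.
\end{equation}

\subsection{The universal $R$-matrix}

The universal $R$-matrix lies in a completion of $\cB\otimes\cB'$ and satisfies
$$\cR\Delta(x)=\Delta^{op}(x)\cR,\qquad(\Delta\otimes\Id)(\cR)=\cR_{13}\cR_{23}.$$
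It has a Gauss decomposition $\cR=\cR^+\cK\cR^-$ with the following properties \cite{D1,KT,EKP}; see \cite[Section 2]{Z2} for a summary.

\begin{itemize}
\item[(R1)] The factor $\cR^+$ is an ordered product of $q$-exponentials of non-zero multiples of the $E_k\otimes F_k$, where the $F_k$ are the root vectors of $\cP'$. Hence
$$\cJ=(\cR^+)^{-1}=\sum_{\beta,d}\cJ_{\beta,d},$$
where each $\cJ_{\beta,d}\in\cP_{\beta,d}\otimes\cP'_{-\beta,-d}$ is a non-degenerate tensor. The factor $\cR^-$ lies in $1+\cN_+\widehat\otimes\,\cN'_+$.

\item[(R2)] The factor $\cK$ is the product of the Cartan factor $q^{-t_\infty}$ and the exponential of a linear series in the $h_{i,r}\otimes h_{j,-r}$, $r>0$. Its explicit formula gives
$$\cK(1\otimes x_{i,r}^-)\cK^{-1}=\sum_{s\ge0}\phi_{i,s}^+\otimes x_{i,r-s}^-.$$

\item[(R3)] For $h=h_{i,r}$ with $r\ne0$, we have $\Delta^{op}(h)=\cR^+(h\otimes1+1\otimes h)(\cR^+)^{-1}$.
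\end{itemize}

For $r>0$, $E\in\cP$ and $F\in\cN$, the coproduct is triangular:
\begin{align}
\Delta(h_{i,r})&\in h_{i,r}\otimes1+1\otimes h_{i,r}+\sum_{\beta>0}\cN_{-\beta}\otimes\cP_\beta,\label{coh}\\
\Delta(E)&\in E\otimes1+\sum_{\beta>0}\cB\otimes\cB_\beta,\label{coe}\\
\Delta(F)&\in1\otimes F+\sum_{\beta>0}\cB_{-\beta}\otimes\cB.\label{cof}
\end{align}
Indeed, (\ref{coh}) follows from (R3) and $\Delta(\cB)\subset\cB\otimes\cB$. The weight conditions in (\ref{coe}) and (\ref{cof}) hold for $x_{i,0}^+$ and $x_{i,0}^-$. They are preserved by products and, by (R3), by commutators with $h_{i,\pm1}$.

\subsection{The category $\cO$}

We refer to \cite{HJ} for this subsection. An object of $\cO$ is a $\cB$-module that is the sum of finite-dimensional weight spaces, with weights bounded above by a finite set. Such a module $X$ is the direct sum of its $\ell$-weight spaces, the generalized eigenspaces of $\cH$. An $\ell$-weight $\Psi=(\Psi_i(z))_{i\in I}$ records the eigenvalues of the series $\phi_i^+(z)$, and the $q$-character $\chi_q(X)$ records the multiplicities. The $q$-character is multiplicative by (\ref{coh}).

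We write $\widetilde\Psi=\Psi/\Psi(0)$ for the normalized part of $\Psi$. The basic $\ell$-weights $\ol\beta$, $\Psi_{i,a}$, $A_{i,a}$ ($a\in\CC^*$) have components
$$\ol\beta_j=q^{(\beta,\alpha_j)},\qquad(\Psi_{i,a})_j=1-\delta_{i,j}az,\qquad(A_{i,a})_j=q^{B_{i,j}}\frac{1-q^{-B_{i,j}}az}{1-q^{B_{i,j}}az}.$$
The $\widetilde A_{i,a}$ are multiplicatively independent.

The simple objects of $\cO$ are the highest $\ell$-weight modules $L(\Psi)$ with $\Psi$ rational. In particular $L_{i,a}^\pm=L(\Psi_{i,a}^{\pm1})$. The module $L(\Psi)$ is finite-dimensional if $\Psi$ is a product of factors $\Psi_{i,a}\Psi_{i,aq_i^{2s}}^{-1}$ with $s\ge0$.

\begin{defi}
The \emph{degree} of $\Psi$, and of $L(\Psi)$, is $\sum_i\deg(\Psi_i)\,\omega_i^\vee$, where the degree of a rational function is that of its numerator minus that of its denominator. A pair of coweights $(\mu,\nu)$ is \emph{admissible} if $\Phi_\mu\cap\Phi_{-\nu}=\emptyset$.
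\end{defi}

For $a\in\CC^*$, the module $X(a)$ is obtained from $X$ by multiplying the action of elements of degree $d$ by $a^d$. The module $X(u)$ over $\CC(u)$ is defined in the same way. We have $L(\Psi)(a)=L(\Psi(az))$, so this operation preserves degrees.

Rescaling weight spaces shows that one-dimensional modules commute with the objects of $\cO$. We therefore assume that the highest $\ell$-weights of our tensor factors satisfy $\Psi(0)=1$. All our modules then have the form $X=\bigoplus_{\beta\in Q^+}X_{-\beta}$.

The graded dual $X^*$ is a right $\cB$-module by composition. For highest $\ell$-weight modules $V$, $W$, we denote highest weight vectors by $v$, $w$ and the dual linear forms by $v^*$, $w^*$. By (\ref{tri}) we have $V=\cN v$. If $V$ is simple, then $V^*=v^*\cP$, so only the multiples of $v$ are killed by all $x_{i,m}^+$, $m\ge0$.

\subsection{$\ell$-weights of simple modules}

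\begin{thm}[Negu\c{t} \cite{N1,N2}; see also \cite{HN}]\label{negut}
If $\Psi$ is rational of degree $\mu$, then
$$\chi_q(L(\Psi))=[\Psi]\,\chi'\prod_{\alpha\in\Phi_\mu}\bigl(1-[\ol{-\alpha}]\bigr)^{-\pr{\mu}{\alpha}},$$
where $\chi'$ is a power series in the $A_{i,c}^{-1}$ $(i\in I$, $c\in\CC^*)$ with coefficients in $\NN$.
\end{thm}

The formulas $e_i\mapsto-k_i^{-1}e_i$, $k_i\mapsto k_i^{-1}$ define an algebra isomorphism $\U_{q^{-1}}(\bo)\to\U_q(\bo)$ that reverses the coproduct. Let $\cF$ be the pullback functor. It does not change the underlying $Q^+$-graded space or the submodules, and the flip identifies $\cF(X\otimes X')$ with $\cF X'\otimes\cF X$.

\begin{thm}[{Pinet \cite[Theorem 1.2]{P}}]\label{pinet}
There is $\zeta\in\CC^*$ such that, for all $i$ and $a$, the module $\cF(L_{i,a}^\pm)$ is the prefundamental representation $L_{i,\zeta a}^\mp$ of $\U_{q^{-1}}(\bo)$.
\end{thm}

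Every simple module is the highest constituent of a tensor product of prefundamental and one-dimensional modules. Therefore
$$\cF(L(\Psi))\simeq L(\Psi^\dagger),\qquad\text{where }\Psi^\dagger(z)=\Psi(\zeta z)^{-1}.$$
We call $\Psi$ a \emph{dual $\ell$-weight} of $X$ if $\Psi^\dagger$ is an $\ell$-weight of $\cF X$.

Let $\Zer(\Psi)$ and $\Pol(\Psi)$ be the sets of $a\in\CC^*$ such that $a^{-1}$ is a zero, respectively a pole, of some $\Psi_i$.

\begin{cor}\label{lweights}
There is an integer $N$ such that, for every rational $\Psi$ of degree $\mu$:
\begin{enumerate}
\item[(i)] each $\ell$-weight of $L(\Psi)$ is of the form $\Psi m\ol{-\gamma}$, where $\gamma\in\NN\Phi_\mu$ and $m$ is a monomial in the $A_{i,c}^{-1}$ with $c\in\Pol(\Psi)q^{N-\NN}$;
\item[(ii)] each dual $\ell$-weight of $L(\Psi)$ is of the form $\Psi m\ol{-\gamma}$, where $\gamma\in\NN\Phi_{-\mu}$ and $m$ is a monomial in the $A_{i,c}^{-1}$ with $c\in\Zer(\Psi)q^{-N+\NN}$.
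\end{enumerate}
\end{cor}

\begin{proof}
(i) By Theorem \ref{negut}, only the condition on $c$ has to be checked, and it suffices to do so for prefundamental representations. No $A_{i,c}^{-1}$ occurs for $L_{j,a}^+$ \cite{HJ,FH}. The normalized $q$-character of $L_{j,a}^-$ is the limit, as $s\to\infty$, of those of the modules $L(\Psi_{j,aq_j^{-2s}}\Psi_{j,a}^{-1})$ \cite{HJ}. These are subquotients of products of the modules $L(\Psi_{j,bq_j^{-2}}\Psi_{j,b}^{-1})$ with $b\in aq^{-\NN}$. The latter are fundamental modules up to a one-dimensional factor. They involve only $A_{i,bq^r}^{-1}$ with $r$ in a fixed finite set of integers \cite{FM}.

(ii) Choose $N$ so that (i) holds for both $q$ and $q^{-1}$, and apply (i) to $L(\Psi^\dagger)$. Its degree is $-\mu$, and $\Pol(\Psi^\dagger)=\zeta\Zer(\Psi)$. Moreover $A_{i,c}^\dagger$ and $\ol\gamma^{\,\dagger}$ are the $\ell$-weights $A_{i,\zeta c}$ and $\ol\gamma$ for the parameter $q^{-1}$.
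\end{proof}

For $V=L(\Psi)$ and $W=L(\Psi')$, define the countable set
$$\Sigma(V,W)=\{ba^{-1}q^r\mid a\in\Pol(\Psi),\ b\in\Zer(\Psi'),\ r\in-2N+\NN\}.$$
Note that $\Sigma(V(a),W)=a^{-1}\Sigma(V,W)$.

\section{Construction of $R$-matrices}\label{cons}

In this section we construct a rational $R$-matrix for every admissible pair (Theorem \ref{rational}) and specialize it at every point (Theorem \ref{special}).

\subsection{Cyclic and cocyclic tensor products}

We call $V\otimes W$ \emph{cyclic} if it is generated by $v\otimes w$, and \emph{cocyclic} if every non-zero submodule contains $v\otimes w$.

\begin{lem}\label{gen}
Let $V$, $W$ be highest $\ell$-weight modules in $\cO$.
\begin{enumerate}
\item[(i)] We have $V\otimes W=\cN(V\otimes w)$.
\item[(ii)] If $W$ is simple, then $w^*\otimes\Id:W\otimes V\to V$ is injective on the space of vectors killed by all $x_{i,m}^+$, $m\ge0$. Moreover $(W\otimes V)^*=(w^*\otimes V^*)\cP$.
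\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x\in V$ and $F\in\cN_{-\beta}$. By (\ref{cof}), $F(x\otimes w)-x\otimes Fw$ lies in $\sum_{\beta'<\beta}V\otimes W_{-\beta'}$. The claim follows by induction on $\beta$.

(ii) Let $s=\sum s_\beta\ne0$, with $s_\beta\in W\otimes V_{-\beta}$, be killed by all $x_{i,m}^+$. Take $\beta$ maximal with $s_\beta\ne0$. By (\ref{coe}), all $x_{i,m}^+\otimes1$ kill $s_\beta$. So $s_\beta\in w\otimes V$, and $(w^*\otimes\Id)(s)\ne0$.

The orthogonal of $(w^*\otimes V^*)\cP$ is a graded $\cP$-submodule of $W\otimes V$ killed by $w^*\otimes\Id$. If it were non-zero, a vector of maximal weight in it would contradict the injectivity just proved.
\end{proof}

\begin{prop}\label{key}
Let $V$, $W$ in $\cO$ be highest $\ell$-weight modules, with highest $\ell$-weights $\Psi$, $\Psi'$. Suppose that $V\otimes W$ is not cyclic, or that $V$, $W$ are simple and $W\otimes V$ is not cocyclic. Then there is $\Xi\ne1$ such that $\Psi\Xi$ is an $\ell$-weight of $V$ and $\Psi'\Xi$ is a dual $\ell$-weight of $W$.
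\end{prop}

\begin{proof}
In the first case let $X=(V\otimes W)/\cB(v\otimes w)$. In the second, let $X$ be a non-zero submodule of $W\otimes V$ not containing $w\otimes v$. Let $-\gamma$ be a maximal weight of $X$, so that $\gamma\ne0$.

We claim that each $\ell$-weight of $X_{-\gamma}$ is the product of $\Psi'$ and an $\ell$-weight of $V$. In the first case, $V_{-\gamma}\otimes w$ maps onto $X_{-\gamma}$ by Lemma \ref{gen}(i) and the maximality of $-\gamma$. In the second case, $w^*\otimes\Id$ embeds $X_{-\gamma}$ in $V_{-\gamma}$ by Lemma \ref{gen}(ii). By (\ref{coh}), both maps are $\cH$-linear once the action of $\phi_i^+(z)$ on $V$ is multiplied by $\Psi_i'(z)$. This proves the claim.

Take an eigenvector of $\cH$ in $X_{-\gamma}$ and write its $\ell$-weight as $\Psi\Psi'\Xi$. Then $\Xi\ne1$, and $\Psi\Xi$ is an $\ell$-weight of $V$ by the claim. The vector is of highest $\ell$-weight, so $L(\Psi\Psi'\Xi)$ is a subquotient of $X$. Hence $(\Psi\Psi'\Xi)^\dagger$ is an $\ell$-weight of $(\cF X)_{-\gamma}$.

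Now $\cF X$ is a quotient of $\cF W\otimes\cF V$ in the first case, and a submodule of $\cF V\otimes\cF W$ in the second. The claim applies to it with the roles of the factors exchanged. It shows that $(\Psi'\Xi)^\dagger$ is an $\ell$-weight of $\cF W$.
\end{proof}

\begin{prop}\label{cyclic}
Let $V,W_1,\dots,W_k$ be simple of degrees $\mu,\nu_1,\dots,\nu_k$. Suppose that $(\mu,\nu_j)$ is admissible and $1\notin\Sigma(V,W_j)$ for all $j$. Let $Y$ be the submodule of $W_1\otimes\dots\otimes W_k$ generated by $w_1\otimes\dots\otimes w_k$. Then $V\otimes Y$ is cyclic, and each $W_j\otimes V$ is cocyclic.
\end{prop}

\begin{proof}
For the second assertion we may assume $k=1$. Suppose that one of the assertions fails. A dual $\ell$-weight of $Y$ is a product of dual $\ell$-weights of the $W_j$. So Proposition \ref{key} gives
$$1\ne m\,\ol{-\gamma}=\prod_jm_j\,\ol{-\gamma_j},$$
with $m,\gamma$ as in Corollary \ref{lweights}(i) for $V$, and $m_j,\gamma_j$ as in Corollary \ref{lweights}(ii) for $W_j$.

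As $1\notin\Sigma(V,W_j)$, no variable $A_{i,c}^{-1}$ occurs in both $m$ and $m_j$. By the independence of the $\widetilde A_{i,c}$, all these monomials equal $1$. Hence $\gamma=\sum_j\gamma_j\ne0$.

Since $\gamma\in\NN\Phi_\mu$, we have $\pr{\mu}{\gamma}>0$. Admissibility means that $\mu$ is non-positive on each $\Phi_{-\nu_j}$, so $\pr{\mu}{\gamma}\le0$. This is a contradiction.
\end{proof}

\subsection{Rational $R$-matrices}

\begin{thm}\label{rational}
Let $V$, $W$ be simple of degrees $\mu$, $\nu$, with $(\mu,\nu)$ admissible. There is a unique morphism
$$\cR_{V,W}(u):V(u)\otimes W\to W\otimes V(u)$$
sending $v\otimes w$ to $w\otimes v$, and every morphism is a multiple of it. It is regular at each point of $\CC^*\setminus\Sigma(V,W)$.

If $V_1,V_2,V_3$ are simple of degrees $\mu_1,\mu_2,\mu_3$ and $(\mu_i,\mu_j)$ is admissible for $i<j$, then the $\cR_{V_i,V_j}(u_i/u_j)$ satisfy the Yang-Baxter equation.
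\end{thm}

\begin{proof}
Let $a\in\CC^*\setminus\Sigma(V,W)$. By Proposition \ref{cyclic}, $V(a)\otimes W$ is a highest $\ell$-weight module, and $w\otimes v$ generates a simple submodule of $W\otimes V(a)$ with the same highest $\ell$-weight. So there is a unique morphism $R_a:V(a)\otimes W\to W\otimes V(a)$ sending $v\otimes w$ to $w\otimes v$.

Fix such an $a$ and a weight $-\beta$. Choose $y_1,\dots,y_n\in\cN_{-\beta}$ such that the $y_k(v\otimes w)$ form a basis of $(V(a)\otimes W)_{-\beta}$. The actions are polynomial in the spectral parameter. So these vectors also form a basis of $(V(u)\otimes W)_{-\beta}$, and
$$y_k(v\otimes w)\mapsto y_k(w\otimes v)$$
defines a rational map on this weight space, regular at $a$. Its value at $b$ is $R_b$ for all but finitely many $b\in\CC^*\setminus\Sigma(V,W)$. Hence it is independent of the choices, and together these maps commute with $\cB$. We have also shown that $V(u)\otimes W$ is cyclic, which gives the uniqueness statements.

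For the last assertion, take $a_i/a_j\notin\Sigma(V_i,V_j)$ for $i<j$. Applying Proposition \ref{cyclic} twice shows that $V_1(a_1)\otimes V_2(a_2)\otimes V_3(a_3)$ is generated by its highest weight vector. The two sides of the Yang-Baxter equation are morphisms to $V_3(a_3)\otimes V_2(a_2)\otimes V_1(a_1)$ that agree on this vector, so they are equal. Such triples $(a_1,a_2,a_3)$ are Zariski dense.
\end{proof}

\subsection{Specialization}

The leading term of $\cR_{V,W}(u)$ at a pole exists only if the order of the pole is bounded over all weight spaces. We prove this by moving the singularity to a finite-dimensional factor.

\begin{thm}\label{special}
Let $V$, $W$ be as in Theorem \ref{rational} and let $a\in\CC^*$. There is $k\in\NN$ such that $(u-a)^k\cR_{V,W}(u)$ is regular at $a$ on every weight space. For the least such $k$, its value at $a$ is a non-zero morphism $V(a)\otimes W\to W\otimes V(a)$.
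\end{thm}

\begin{proof}
Only the existence of $k$ needs proof. Replacing $V$ by $V(a)$, we may assume $a=1$. Write $W=L(\Psi')$, and let $\prod_l\Psi_{i_l,b_l}$ be the numerator of $\Psi'$. For $s\in\NN$ put
$$\Psi''=\prod_l\Psi_{i_l,b_l}\Psi_{i_l,b_lq_{i_l}^{2s}}^{-1},\qquad W_1=L(\Psi''),\qquad W_2=L(\Psi'/\Psi'').$$
Then $W_1$ is finite-dimensional of degree $0$, and $W_2$ has degree $\nu$. So both $\cR_{V,W_j}(u)$ are defined. The set $\Zer(\Psi'/\Psi'')$ is contained in $\{b_lq_{i_l}^{2s}\}_l$. We can therefore choose $s$ so large that $1\notin\Sigma(V,W_2)$, and then $\cR_{V,W_2}(u)$ is regular at $1$.

Choose a non-zero polynomial $f(u)$ such that $f(u)\cR_{V,W_1}(u)$ is polynomial on the finite-dimensional space $v\otimes W_1$. This space generates $(V\otimes W_1)[u^{\pm1}]$ over $\cB[u^{\pm1}]$, because $x\otimes1=\sum\Delta(x_{(1)})(1\otimes S(x_{(2)}))$ for $x\in\cB$, with $S$ the antipode. So $f(u)\cR_{V,W_1}(u)$ is a Laurent polynomial on every weight space. Put
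$$R(u)=(\Id\otimes\cR_{V,W_2}(u))(\cR_{V,W_1}(u)\otimes\Id).$$
Then $f(u)R(u)$ is regular at $1$ on all of $V\otimes W_1\otimes W_2$.

Let $Y=\cB(w_1\otimes w_2)$, and let $\pi:Y\to W$ be the morphism sending $w_1\otimes w_2$ to $w$. For $b$ outside a countable set, $V(b)\otimes Y$ is cyclic by Proposition \ref{cyclic}. Looking at its generator, we see that $R(b)$ maps it into $Y\otimes V(b)$ and that
$$(\pi\otimes\Id)R(b)=\cR_{V,W}(b)(\Id\otimes\pi)\quad\text{on }V\otimes Y.$$
This identity then holds with $u$ in place of $b$. As $\pi$ is surjective, $f(u)\cR_{V,W}(u)$ is regular at $1$.
\end{proof}

\section{The obstruction to $R$-matrices}\label{obs}

In this section we prove that a non-admissible pair has no non-zero intertwiner (Theorem \ref{vanish}).

\subsection{Layers}

Let $X$ be in $\cO$. The \emph{layer} $\Xi$ of $X$ is the sum of the $\ell$-weight spaces whose $\ell$-weight has normalized part $\Xi$. We write $\Xi\le\Xi'$ if $\Xi'/\Xi$ is a product of factors $\widetilde A_{i,c}$. This is a partial order.

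\begin{defi}
For $E\in\cP$, let $E^\circ$ be the block-diagonal part of the action of $E$ on $X$, with respect to the decomposition into layers.
\end{defi}

Every map that commutes with $\cP$ and $\cH$ commutes with the $E^\circ$. In particular, so does every morphism in $\cO$. The decomposition in the next lemma is standard; compare \cite{MY}.

\begin{lem}\label{comp}
For $m\ge0$ there is a decomposition $x_{i,m}^+=\sum_{c\in\CC}x_{i,m}^{(c)}$ on $X$, finite on each weight space, with the following properties.
\begin{enumerate}
\item[(i)] For $c\ne0$, the operator $x_{i,m}^{(c)}$ multiplies $\ell$-weights by $A_{i,c}$. We have $x_{i,m}^{(0)}=(x_{i,m}^+)^\circ$, and this operator vanishes on a given weight space for large $m$.
\item[(ii)] Fix $i,j,m$ and $c\ne0$. On each weight space, the two families $x_{i,m'}^{(0)}x_{j,r}^{(c)}$ and $x_{j,r}^{(c)}x_{i,m'}^{(0)}$, indexed by $m'\ge m$ and $r\ge0$, have the same span.
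\end{enumerate}
\end{lem}

\begin{proof}
For $f=\sum f_mt^m\in\CC[t]$ put $x_i[f]=\sum f_mx_{i,m}^+$. By (\ref{pir}) we have $[p_{j,r},x_i[f]]=\delta_{i,j}x_i[t^rf]$. Fix finitely many weight spaces. The polynomials $f$ such that all $x_i[f]$ vanish on them form a non-zero ideal $(g)$. Let $\epsilon_c$ be the idempotent of $\CC[t]/(g)$ supported at $c$, and set $x_{i,m}^{(c)}=x_i[t^m\epsilon_c]$ on these weight spaces. This definition is compatible with enlarging the finite set.

The operator $x_{i,m}^{(c)}$ is a generalized eigenvector of $\ad p_{j,r}$ with eigenvalue $\delta_{i,j}c^r$. So it multiplies $\ell$-weights by $A_{i,c}$ if $c\ne0$, and by $\ol{\alpha_i}$ if $c=0$. As $t\epsilon_0$ is nilpotent, (i) follows.

For (ii), define linear maps $L$, $L'$ from $\CC[s,t]$ to operators on the given weight space by
$$L(s^mt^r)=x_{i,m}^+x_{j,r}^+,\qquad L'(s^mt^r)=x_{j,r}^+x_{i,m}^+.$$
For a suitable $g$ as above, they factor through $\CC[s,t]/(g(s),g(t))$. The two spans are the images under $L$ and $L'$ of the ideal generated by $s^m\epsilon_0(s)\epsilon_c(t)$. Relation (\ref{quad}) reads
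$$L\bigl((s-q^{B_{i,j}}t)f\bigr)=L'\bigl((q^{B_{i,j}}s-t)f\bigr).$$
Both linear factors are non-zero at $(0,c)$, so they act bijectively on this ideal. Hence the images coincide.
\end{proof}

By (i), $\cP$ maps the layer $\Xi$ into the sum of the layers $\ge\Xi$, and $E\mapsto E^\circ$ is an algebra morphism. For $\xi\in X^*$ and $\beta\in Q^+$, define
$$d_\xi(\beta)=\sup\{d\mid\xi E^\circ\ne0\text{ for some }E\in\cP_{\beta,d}\}\in\NN\cup\{-\infty\}.$$
By (ii), a factor $x_{j,r}^{(c)}$ with $c\ne0$ can be moved to the right of a word in the $x_{i,m}^{(0)}$ without lowering the degree of the word. This gives the first of the inequalities
\begin{equation}\label{dmono}
d_{\xi x_{j,r}^{(c)}}(\beta)\le d_\xi(\beta)\quad(c\ne0),\qquad d_{\xi x_{j,r}^{(0)}}(\beta)\le d_\xi(\beta+\alpha_j),
\end{equation}
and the second is immediate.

For a real coweight $\lambda$, we call $\xi$ \emph{$\lambda$-bounded} if $d_\xi(\beta)-\pr{\lambda}{\beta}$ is bounded above on $Q^+$. By (\ref{dmono}), the $\lambda$-bounded forms constitute a $\cP$-submodule of $X^*$.

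\subsection{Matrix coefficients}

Let $M=\U^-/\U^-\cN_+$, and let $\one$ be the class of $1$. By (\ref{tri}), the map $y\mapsto y\one$ identifies $\cP'$ with $M$, so $M$ lies in degrees $\le0$. A hat will denote the completion in which each weight component may contain series $\sum_{d\ge d_0}y_d$ with $y_d$ of degree $-d$. Then $\widehat M$ is a $\widehat{\U}^-$-module.

Let $\Psi$ be rational of degree $\nu$, with $\Psi(0)=1$. Evaluating the first factor of $\cK$ at $\Psi$ gives an invertible element $T_\Psi\in\widehat{\cH}'$ of counit $1$, the $T$-series of \cite{FH}. By (R2), conjugation by $T_\Psi$ is the automorphism
$$\theta_\Psi:\ x_{i,r}^-\mapsto\sum_{s\ge0}\psi_{i,s}x_{i,r-s}^-,\qquad\text{where }\Psi_i(z)=\sum_{s\ge0}\psi_{i,s}z^s,$$
of $\widehat{\U}^-$. It preserves $\widehat{\cP}'$. We compare it with the automorphism $\sigma_\nu:x_{i,r}^-\mapsto x_{i,r-\pr{\nu}{\alpha_i}}^-$ of $\U^-$.

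Let $\Lambda$ be the commutative algebra generated by the derivations $\partial_{i,r}=-\ad p_{i,r}$ of $\U^-$. It commutes with $\theta_\Psi$ and $\sigma_\nu$. It preserves $\cN_+$, so it acts on $M$ and $\widehat M$. The $\partial_{i,r}$ raise the degree, so they are locally nilpotent on $M$.

\begin{lem}\label{local}
For a $\Lambda$-stable subspace $D\subset\U^-_{-\beta}$, we have
$$M\cap\theta_\Psi(D)\one=\sigma_\nu(D)\one.$$
\end{lem}

\begin{proof}
The space $\U^-_{-\beta}$ is spanned by words $x_{i_1,r_1}^-\cdots x_{i_n,r_n}^-$. Let $t_k$ denote the operation $r_k\mapsto r_k+1$ on words. Then $\partial_{i,r}$, $\theta_\Psi$ and $\sigma_\nu$ act respectively by
$$\sum_{k:\,i_k=i}t_k^r,\qquad\prod_k\Psi_{i_k}(t_k^{-1}),\qquad\prod_kt_k^{-\pr{\nu}{\alpha_{i_k}}}.$$
Write $\Psi_i(t^{-1})=t^{-\pr{\nu}{\alpha_i}}a_i(t)/b_i(t)$, where $a_i$, $b_i$ are polynomials with non-zero constant terms. By Newton's identities, $\prod_ka_{i_k}(t_k)$ and $\prod_kb_{i_k}(t_k)$ are polynomials $a$, $b$ in the $\partial_{i,r}$. These have non-zero constant terms and are the same for all words of weight $-\beta$. We obtain $b\,\theta_\Psi=a\,\sigma_\nu$ on $\U^-_{-\beta}$.

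Both $a$ and $b$ act bijectively on every $\Lambda$-submodule of $M$. Put $D'=M\cap\theta_\Psi(D)\one$. Then
$$\sigma_\nu(D)\one=a\,\sigma_\nu(D)\one=b\,\theta_\Psi(D)\one\subset D'=bD'\subset b\,\theta_\Psi(D)\one,$$
so all these spaces are equal.
\end{proof}

For $\xi\in X^*$ and $x\in X$, let $\cJ(\xi,x)\in\widehat{\cP}'$ be obtained by applying the matrix coefficient $y\mapsto\xi(yx)$ to the first factor of $\cJ$. Define $\cR^{-1}(\xi,x)\in\widehat{\cB}'$ in the same way. The non-degeneracy in (R1) gives
\begin{equation}\label{nondeg}
\xi(\cP_{\beta,d}\,x)\ne0\iff\cJ(\xi,x)_{-\beta,-d}\ne0\iff(\cJ(\xi,x)\one)_{-\beta,-d}\ne0.
\end{equation}

\begin{lem}\label{model}
Let $W=L(\Psi)$. For $F\in\cN$, $y\in W$, $\xi\in X^*$ and $x\in X$, we have
\begin{align}
\cJ(w^*,Fw)\one&=\theta_\Psi(F)\one,\label{m1}\\
\cJ(w^*\otimes\xi,y\otimes x)&=\theta_\Psi(\cJ(\xi,x))\,\cJ(w^*,y).\label{m2}
\end{align}
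\end{lem}

\begin{proof}
We have $\cR^{-1}=(\cR^-)^{-1}\cK^{-1}\cJ$ and $w^*\cB_{-\beta}=0$ for $\beta>0$. Therefore
$$\cR^{-1}(w^*,y)=T_\Psi^{-1}\cJ(w^*,y),\qquad\cR^{-1}(w^*,w)=T_\Psi^{-1}.$$
Evaluate the first factor of $\Delta(F)\cR^{-1}=\cR^{-1}\Delta^{op}(F)$ between $w^*$ and $w$, using (\ref{cof}). The left side gives $FT_\Psi^{-1}$. The right side gives $T_\Psi^{-1}\cJ(w^*,Fw)$, plus terms with a right factor in some $\cB_{-\beta}$, $\beta>0$. Multiply on the left by $T_\Psi$. By (\ref{ideal}), each homogeneous component of $\theta_\Psi(F)-\cJ(w^*,Fw)$ lies in $\U^-\cN_+$. This is (\ref{m1}).

Let $\pi:\cB'\simeq\cN'\otimes\cH'\otimes\cP'\to\cP'$ be given by the counit on the first two factors. For any module, $\cJ(\xi,x)=\pi(\cR^{-1}(\xi,x))$. From $(\Delta\otimes\Id)(\cR^{-1})=\cR_{23}^{-1}\cR_{13}^{-1}$ we get
$$\cR^{-1}(w^*\otimes\xi,y\otimes x)=\cR^{-1}(\xi,x)\,T_\Psi^{-1}\,\cJ(w^*,y).$$
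For $n\in\cN'$, $h\in\cH'$ and $g,g'\in\cP'$, we have
$$\pi(nhg\,T_\Psi^{-1}g')=\pi(n\,hT_\Psi^{-1}\,\theta_\Psi(g)g')=\theta_\Psi(\pi(nhg))\,g'.$$
So applying $\pi$ to the previous identity gives (\ref{m2}).
\end{proof}

\begin{prop}\label{estimate}
Let $W=L(\Psi)$ have degree $\nu$.
\begin{enumerate}
\item[(i)] For $\beta>0$, we have $d_{w^*}(\beta)<\pr{\nu}{\beta}$.
\item[(ii)] For $\xi\in X^*$, the form $w^*\otimes\xi$ on $W\otimes X$ satisfies
$$d_{w^*\otimes\xi}(\beta)\le\max_{\beta'+\beta''=\beta}\bigl(d_{w^*}(\beta')+d_\xi(\beta'')+\pr{\nu}{\beta''}\bigr).$$
\end{enumerate}
\end{prop}

\begin{proof}
Define $\iota:W\to\widehat M$ by $\iota(y)=\cJ(w^*,y)\one$. It is injective by (\ref{nondeg}), since $W^*=w^*\cP$. By (\ref{m1}), its image is $\theta_\Psi(\cN)\one$, and it intertwines $w^*(p_{i,r}w)-p_{i,r}$ with $\partial_{i,r}$.

Let $W^\circ$ be the layer containing $w$. For $y\in W^\circ$ we have $w^*(Ey)=w^*(E^\circ y)$, which vanishes for $E$ of large degree. So $\iota(y)\in M$. Conversely, if $\iota(y)\in M$, then each $\partial_{i,r}$ is nilpotent on $\iota(y)$, so $y\in W^\circ$. Lemma \ref{local} now gives
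$$\iota(W^\circ)=M\cap\theta_\Psi(\cN)\one=\sigma_\nu(\cN)\one.$$
The forms $w^*E^\circ$ vanish on the other layers. So by (\ref{nondeg}),
\begin{equation}\label{lowest}
-d_{w^*}(\beta)\text{ is the lowest degree occurring in }\sigma_\nu(\cN_{-\beta})\one,
\end{equation}
with the value $+\infty$ if this space is zero. For $\beta>0$, the space $\cN_{-\beta}$ lies in degrees $\ge1$, and $\sigma_\nu$ lowers degrees on it by $\pr{\nu}{\beta}$. This proves (i).

For (ii), we may assume that $\xi$ is supported on one $\ell$-weight space, contained in the layer $\Xi$. By (\ref{coh}), $w^*\otimes\xi$ is supported on the layer $\Psi\Xi$ of $W\otimes X$. Let $s$ be a vector in that layer. Then $(w^*\otimes\xi)(Es)=(w^*\otimes\xi)(E^\circ s)$, so
$$\eta=\cJ(w^*\otimes\xi,s)\one\in M.$$
By (\ref{nondeg}), we have to bound the degrees occurring in $\eta$ from below.

Let $X'$ be the sum of the layers of $X$ that are not strictly below $\Xi$. It is stable under $\cP$ and $\cH$, so $W\otimes X'$ is $\cH$-stable by (\ref{coh}). All layers of $W$ are $\le\Psi$, so all layers of $W\otimes(X/X')$ are strictly below $\Psi\Xi$. Hence $s\in W\otimes X'$.

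For $x\in X'$ we have $\xi(Ex)=\xi(E^\circ x)$. Therefore $\cJ(\xi,x)$ lies in
$$G=\bigoplus_{\beta''\in Q^+}\ \bigoplus_{d\le d_\xi(\beta'')}\U^-_{-\beta'',-d},$$
where $d$ runs over integers of either sign. The space $G$ is $\Lambda$-stable, hence so is $G\cN$. By (\ref{m2}), (\ref{m1}) and Lemma \ref{local},
$$\eta\in M\cap\theta_\Psi(G\cN)\one=\sigma_\nu(G)\,\sigma_\nu(\cN)\one.$$
The component of weight $-\beta''$ of $\sigma_\nu(G)$ lies in degrees $\ge-d_\xi(\beta'')-\pr{\nu}{\beta''}$. Together with (\ref{lowest}), this proves (ii).
\end{proof}

\subsection{Root vectors on simple modules}

\begin{prop}\label{free}
Let $V=L(\Psi)$ have degree $\mu$.
\begin{enumerate}
\item[(i)] If $\pr{\lambda}{\alpha}\ge\pr{\mu}{\alpha}-1$ for all $\alpha\in\Phi_\mu$, then every element of $V^*$ is $\lambda$-bounded.
\item[(ii)] If $E$ is the root vector of $\alpha+d\delta$ with $0\le d<\pr{\mu}{\alpha}$, then $E^\circ$ is surjective on $V$, and on $V\otimes X$ for every $X$.
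\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ be the set of indices of the roots $\alpha+d\delta$ with $0\le d<\pr{\mu}{\alpha}$, and let $\NN^\Gamma$ be the set of exponents supported on $\Gamma$. Let $Y\subset V^*$ be spanned by the forms
$$v^*x_{i_1,m_1}^{(c_1)}\cdots x_{i_n,m_n}^{(c_n)}\qquad(n\ge0,\ c_1,\dots,c_n\ne0).$$
By Proposition \ref{estimate}(i) and (\ref{dmono}), we have $YE_k^\circ=0$ for $k\notin\Gamma$.

If $\bc\notin\NN^\Gamma$, then (\ref{LS}) expresses $E^{\bc}$ as an element of $E_k\cP$, for some $k\notin\Gamma$, plus smaller monomials of the same weight and degree. By induction on $\bc$, we obtain for $y\in Y$
\begin{equation}\label{reduce}
y(E^{\bc})^\circ\in\sum_{\bb\in\NN^\Gamma,\ \bb<\bc}\CC\,y(E^{\bb})^\circ\qquad(\bc\notin\NN^\Gamma),
\end{equation}
where only monomials $E^{\bb}$ with the weight and degree of $E^{\bc}$ occur.

(i) Each root $\alpha+d\delta$ indexed by $\Gamma$ satisfies $d\le\pr{\lambda}{\alpha}$. So (\ref{reduce}) with $y=v^*$ gives $d_{v^*}(\beta)\le\pr{\lambda}{\beta}$. Thus $v^*$ is $\lambda$-bounded, and so is every element of $V^*=v^*\cP$.

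(ii) By Lemma \ref{comp}(ii), the space $V^*=v^*\cP$ is spanned by the $YE^\circ$ with $E\in\cP$. By (\ref{reduce}), the map
\begin{equation}\label{basis}
\bigoplus_{\bc\in\NN^\Gamma}Y\to V^*,\qquad(y_{\bc})\mapsto\sum_{\bc}y_{\bc}(E^{\bc})^\circ,
\end{equation}
is surjective.

The forms in $Y$ are supported on $\ell$-weights $\Psi m$, with $m$ a monomial in the $A_{i,c}^{-1}$. By Theorem \ref{negut}, the multiplicity of $\Psi m$ in $V$ is the coefficient of $m$ in $\chi'$. So the character of $Y$ is bounded by the ordinary character underlying $\chi'$. Each $\alpha\in\Phi_\mu$ contributes $\pr{\mu}{\alpha}$ elements to $\Gamma$. By Theorem \ref{negut} again, the character of the source of (\ref{basis}) is bounded by that of $V$. Hence (\ref{basis}) is bijective.

Let $k\in\Gamma$, and let $\xi\ne0$ in $V^*$ have leading term $y(E^{\bc})^\circ$ in the decomposition (\ref{basis}). Let $\bc'$ be obtained from $\bc$ by adding $1$ to $c_k$. By (\ref{LS}) and (\ref{reduce}), the leading term of $\xi E_k^\circ$ is a non-zero multiple of $y(E^{\bc'})^\circ$. So $E_k^\circ$ is injective on $V^*$, hence surjective on $V$.

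Finally, filter $V\otimes X$ by the subspaces $V\otimes\bigoplus_{\mathrm{ht}(\beta)\le n}X_{-\beta}$, $n\in\NN$. By (\ref{coh}) and (\ref{coe}), they are stable under $\cP$ and $\cH$, and $E_k^\circ$ acts on the successive quotients by $E_k^\circ\otimes\Id$. By induction on $n$, it is surjective on each of these subspaces, hence on their union.
\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{vanish}
Let $V$, $W$ be simple of degrees $\mu$, $\nu$, with $(\mu,\nu)$ not admissible. Then
$$\Hom(V\otimes W,W\otimes V)=0.$$
The same holds with $V$ replaced by $V(u)$.
\end{thm}

\begin{proof}
Let $\rho=\sum_i\omega_i^\vee$. As $\Phi_\mu\cap\Phi_{-\nu}$ is not empty, there is a largest $t>0$ such that $\kappa=\rho+t\nu$ is non-negative on it. Then $\kappa$ vanishes at some $\alpha_*\in\Phi_\mu\cap\Phi_{-\nu}$. Moreover $\kappa$ is non-negative on $\Phi_\mu$ and positive on $\Phi_\nu$.

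Put $d_*=\pr{\mu}{\alpha_*}-1$ and
$$\lambda=\mu+\nu+K\kappa-\varepsilon\rho,$$
with $K>0$ large and $\varepsilon>0$ small. Then
\begin{align*}
\pr{\lambda}{\alpha}&\ge\pr{\nu}{\alpha}-1&&(\alpha\in\Phi_\nu),\\
\pr{\lambda-\nu}{\alpha}&\ge\pr{\mu}{\alpha}-1&&(\alpha\in\Phi_\mu),\\
\pr{\lambda}{\alpha_*}&<\pr{\mu+\nu}{\alpha_*}\le d_*.
\end{align*}

By Proposition \ref{free}(i), $w^*$ is $\lambda$-bounded and every element of $V^*$ is $(\lambda-\nu)$-bounded. By Proposition \ref{estimate}(ii), every element of $w^*\otimes V^*$ is $\lambda$-bounded. By Lemma \ref{gen}(ii), so is every $\xi\in(W\otimes V)^*$.

Let $E$ be the root vector of $\alpha_*+d_*\delta$. We have $E^n\in\cP_{n\alpha_*,nd_*}$ and $d_*>\pr{\lambda}{\alpha_*}$. So for each $\xi\in(W\otimes V)^*$ there is $n$ with $\xi(E^\circ)^n=0$. For a morphism $R:V\otimes W\to W\otimes V$, we get
$$\xi R\,(E^\circ)^n=\xi(E^\circ)^nR=0.$$
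By Proposition \ref{free}(ii), $E^\circ$ is surjective on $V\otimes W$. Hence $\xi R=0$ for all $\xi$, and $R=0$.

A non-zero morphism over $\CC(u)$ has countably many matrix entries. It would therefore specialize to a non-zero morphism at some $a\in\CC^*$. This is impossible, as $V(a)$ also has degree $\mu$.
\end{proof}

\begin{ex}
The highest root shows that $(\omega_i^\vee,-\omega_j^\vee)$ is never admissible, while $(-\omega_j^\vee,\omega_i^\vee)$ always is. So for all $i,j,a,b$, there is a non-zero morphism $L_{j,b}^-\otimes L_{i,a}^+\to L_{i,a}^+\otimes L_{j,b}^-$, and there is none in the opposite direction. When $i\ne j$, no simple root detects the obstruction.
\end{ex}

\section{Braidings in the category $\cO$}\label{br}

\subsection{Weyl chambers}

\begin{thm}\label{chamber}
For simple modules $V$, $W$ in $\cO$ of degrees $\mu$, $\nu$, the following are equivalent:
\begin{enumerate}
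\item[(i)] $\mu$ and $\nu$ lie in a common closed Weyl chamber;
\item[(ii)] $V(u)\otimes W\simeq W\otimes V(u)$;
\item[(iii)] $V(a)\otimes W$ is simple for some $a\in\CC^*$;
\item[(iv)] $V(a)\otimes W\simeq W\otimes V(a)$ for some $a\in\CC^*$.
\end{enumerate}
In that case {\rm(iii)} and {\rm(iv)} hold for every $a$ such that $a\notin\Sigma(V,W)$ and $a^{-1}\notin\Sigma(W,V)$.
\end{thm}

\begin{proof}
If (i) holds, then $\pr{\mu}{\alpha}\pr{\nu}{\alpha}\ge0$ for all roots $\alpha$. Conversely, under these inequalities, a closed chamber containing $\mu+\nu$ contains $\mu$ and $\nu$. So (i) means that $(\mu,\nu)$ and $(\nu,\mu)$ are both admissible.

Assume (i), and take $a$ as in the last sentence of the theorem. By Proposition \ref{cyclic}, both $V(a)\otimes W$ and $W\otimes V(a)$ are cyclic and cocyclic, hence simple. So $\cR_{V,W}(a)$ is invertible, and then so is $\cR_{V,W}(u)$. This gives (ii), (iii) and (iv).

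Condition (ii) implies (iv) by specialization outside a countable set. If $V(a)\otimes W$ is simple, it is a subquotient of $W\otimes V(a)$ with the same character, so (iii) implies (iv). Finally, (iv) implies (i) by Theorem \ref{vanish}, applied to an isomorphism and to its inverse.
\end{proof}

For a closed Weyl chamber $C$, let $\cO^C$ be the full subcategory of modules all of whose $\ell$-weights have degree in $C$. It is stable under subquotients, extensions and tensor products. By Theorem \ref{negut}, its simple objects are the simple modules with degree in $C$.

\begin{cor}
The members of a family of simple modules in $\cO$ pairwise satisfy {\rm(\ref{braid})} if and only if the family is contained in one of the categories $\cO^C$.
\end{cor}

\begin{proof}
The condition is sufficient by Theorem \ref{chamber}. Conversely, if the members generically commute, no root takes both a positive and a negative value on their degrees. Choose finitely many of the degrees so that every root which is non-zero on some degree is non-zero on a chosen one. A closed chamber containing their sum contains all the degrees.
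\end{proof}

\begin{ex}
Let $\g=\widehat{sl}_3$. The module $L(\Psi_{1,b}\Psi_{2,c}^{-1})$ has degree $\omega_1^\vee-\omega_2^\vee$, so it is in neither $\cO^+$ nor $\cO^-$. It generically commutes with $L_{1,a}^+$ and with $L_{2,a}^-$. It never commutes with $L_{2,a}^+$ or with $L_{1,a}^-$.
\end{ex}

\subsection{Relation to stable maps}

Let $V(u)\otimes_dW$ be the $\cH$-module in which $h_{i,r}$ acts by $h_{i,r}\otimes1+1\otimes h_{i,r}$ and $k_i$ by $k_i\otimes k_i$. The algebraic stable map
$$S_{V,W}(u):V(u)\otimes_dW\to V(u)\otimes W$$
projects each $\ell$-weight space of the source to the $\ell$-weight space of the target with the same $\ell$-weight. It is invertible and rational \cite[Section 3]{H2}. Let $\tau$ be the flip. For an admissible pair, define a rational operator $\mathcal A(u)$ by
$$\cR_{V,W}(u)=S_{W,V}(u^{-1})\,\tau\,\mathcal A(u)\,S_{V,W}(u)^{-1}.$$
It preserves the $\ell$-weight spaces of $V(u)\otimes_dW$.

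\begin{prop}\label{stable}
If $(\mu,\nu)$ is admissible and $\mu$ or $\nu$ is antidominant, then $\mathcal A(u)$ is $\cH$-linear.
\end{prop}

\begin{proof}
We follow the argument of \cite[Section 5.3]{H2}. One of $\Phi_\mu$, $\Phi_\nu$ is empty, and $u$ is an indeterminate. So by Corollary \ref{lweights}(i), an $\ell$-weight $\Xi$ of $V(u)\otimes_dW$ occurs in only one summand $V(u)_{-\beta}\otimes W_{-\beta'}$.

By (\ref{coh}), the two actions of $h_{i,r}$ on this summand differ by a map into $\bigoplus_{\gamma>0}V(u)_{-\beta-\gamma}\otimes W_{-\beta'+\gamma}$. This is an $\cH$-submodule of $V(u)\otimes W$ in which $\Xi$ does not occur, so the projection to the $\ell$-weight $\Xi$ kills it. Hence $S_{V,W}(u)$ is $\cH$-linear. The same holds for $S_{W,V}(u^{-1})$, and therefore for $\mathcal A(u)$.
\end{proof}

The simple modules of $\cO^-$ have antidominant degree. So Theorem \ref{chamber} and Proposition \ref{stable} contain \cite[Theorem 5.12]{H2}.

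\subsection{Example: the Cartan-Drinfeld subalgebra}

If the stable maps were always $\cH$-linear, any two simple modules would generically commute over $\cH$. This fails already in rank two.

\begin{prop}\label{counter}
Let $\g=\widehat{sl}_3$, $V=L_{2,a}^+$ and $W=L(\Psi_{1,b}\Psi_{2,c}^{-1})$, where $a,b,c\in\CC^*$. Then $V\otimes W$ and $W\otimes V$ are not isomorphic as $\cH$-modules. The same holds with $V$ replaced by $V(u)$.
\end{prop}

\begin{proof}
Put $\gamma=\alpha_1+\alpha_2$. By Corollary \ref{lweights}, $V$ has a single layer. By Theorem \ref{negut}, $V_{-\alpha_1}=0$, while $V_{-\alpha_2}=\CC v_2$ and $V_{-\gamma}=\CC v_\gamma$ are lines.

The space $W_{-\alpha_1}$ is the line spanned by $w_1=x_{1,1}^-w$, since $x_{1,m}^+x_{1,r}^-w\ne0$ ($m\ge0$, $r\ge1$) only for $(m,r)=(0,1)$. By Theorem \ref{negut}, the layer of $W$ containing $w$ has the weights $-k\alpha_1$ ($k\in\NN$), each with multiplicity one. So the $\ell$-weight
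$$\Xi=\Psi_{2,a}\Psi_{1,b}\Psi_{2,c}^{-1}\,\ol{-\gamma}$$
has multiplicity $2$ in both tensor products.

Let $r\ge1$. The vector $x_{1,r}^-v_2$ is killed by the $x_{2,m}^+$ because $V_{-\alpha_1}=0$, and by the $x_{1,m}^+$ because $\phi_{1,m+r}^+v_2=0$. So it is zero. By (\ref{coh}), both $v_\gamma\otimes w$ and $v_2\otimes w_1$ are then eigenvectors of $\ell$-weight $\Xi$. Thus $\cH$ acts by scalars on this $\ell$-weight space of $V\otimes W$.

The corresponding $\ell$-weight space of $W\otimes V$ is isomorphic to the quotient of $(W\otimes V)_{-\gamma}$ by the $\cH$-submodule $W_{-\gamma}\otimes v$. This quotient has basis $w\otimes v_\gamma$, $w_1\otimes v_2$. The component of $\cR^+$ of weight $(\alpha_1,-\alpha_1)$ is $(q^{-1}-q)\sum_{m\ge0}x_{1,m}^+\otimes x_{1,-m}^-$. By (R3), the component of $\Delta(h_{1,1})$ of weight $(-\alpha_1,\alpha_1)$ is therefore
$$(q^{-2}-q^2)\,x_{1,1}^-\otimes x_{1,0}^+.$$
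All $x_{2,m}^+$ kill $v_\gamma$, and so does $x_{1,m}^+=[p_{1,m},x_{1,0}^+]$ for $m\ge1$. As $V$ is simple, $x_{1,0}^+v_\gamma\ne0$. Hence $h_{1,1}$ acts on the quotient by a Jordan block of size $2$.

The same computation is valid over $\CC(u)$, with $au$ in place of $a$.
\end{proof}

\section{Further directions}\label{fd}

We close with three questions that are not settled here.

\medskip

{\bf Denominators.} The set $\Sigma(V,W)$ is only an upper bound for the poles of $\cR_{V,W}(u)$. Theorem \ref{special} shows that each pole has a well-defined order, but does not compute it.

\medskip

{\bf Commutation over the Cartan-Drinfeld subalgebra.} Two simple modules generically commute over $\cH$ if their degrees lie in a common chamber. By the proof of Proposition \ref{stable}, they also do so if one degree is antidominant. Proposition \ref{counter} shows that some condition is needed, but we do not know the exact one.

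\medskip

{\bf Schur-Weyl dualities.} Each category $\cO^C$ has normalized $R$-matrices with poles of finite order that satisfy the Yang-Baxter equation. This is the kind of input used by Kang, Kashiwara and Kim \cite{KKK}. One can ask whether the extension of their functors proposed in \cite[Section 6]{H2} for $\cO^-$ exists for every chamber.

\end{document}
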